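\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Varadhan's Formula for Operators\\ with Non-Laplace Principal Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study the off-diagonal decay of the heat kernel of a self-adjoint strongly
elliptic second-order system on a closed manifold. The small-time Gaussian rate
between two open sets is shown to exist for arbitrary bounded measurable
coefficients. We identify it with the Finsler distance defined by the largest
eigenvalue of the leading symbol for an $L^\infty$-open class of real systems.
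This class includes isotropic elasticity with continuous moduli or small jumps.
The proof rests on a Harnack inequality and a comparison principle that hold at
large spectral parameter, although the systems have no maximum principle. For
smooth operators with constant multiplicities we obtain the complete expansion
off the cut locus. Examples show that the formula can fail when eigenvalues
cross or jumps are large.
\end{quote}

\section{Introduction}

Much of the geometry of an elliptic operator $F$ is contained in its heat kernel
$U(t|x,y)$ at small times. The diagonal gives the heat invariants. Away from the
diagonal the basic fact is Varadhan's formula \cite{Var},
\begin{equation}\label{var}
\lim_{t\downarrow0}\,-4t\log U(t|x,y)=d(x,y)^2 ,
\end{equation}
where $F$ is scalar and $d$ is the distance defined by its leading symbol.

For scalar operators this needs almost no regularity. Norris \cite{Nor} proved
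it on Lipschitz manifolds with measurable coefficients. Hino and Ram\'{\i}rez
\cite{HR} and ter Elst, Robinson and Sikora \cite{ERS} proved versions for pairs
of sets in great generality. All these results use the positivity of $U$. For
smooth operators of Laplace type one can argue instead from the wave equation,
as Kannai \cite{Kan} did.

This paper concerns operators of non-Laplace type (NLT), whose leading symbol
$A(x,\xi)$ is an arbitrary positive definite Hermitian matrix. The standard
example is the Lam\'e operator of elasticity; others come from gauge theory and
gravity. Such an operator has several propagation speeds, and its heat kernel
has no sign.

Avramidi and Branson \cite{AB} began the systematic study of these kernels.
For natural operators they proposed a formal off-diagonal ansatz with one
Gaussian for each speed. Avramidi \cite{Av} later described the Finsler
geometries attached to the eigenvalues of $A$, and Barvinsky, Kalugin and
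Wachowski \cite{BKW} developed a formal Schwinger--DeWitt expansion. The
Gaussian upper bound follows from the method of Gaffney and Davies \cite{Dav}.
The difficulty is the lower bound, which must exclude cancellation at an
exponentially small level. With rough coefficients one cannot follow waves along
rays: they may be trapped already for H\"older coefficients \cite{CZ}.

Let $M$ be a closed connected manifold of dimension $m\ge2$. Let $F\ge0$ be a
self-adjoint strongly elliptic operator with bounded measurable coefficients
$a,b,q$ and density $\rho$, as in Section~\ref{setup}. Write $\lambda(x,\xi)$ for
the largest eigenvalue of $A(x,\xi)$. Call a real Lipschitz function $\psi$
{\em admissible} if $\lambda(x,d\psi)\le1$ almost everywhere, and put
\[
d(x,y)=\sup\{\psi(x)-\psi(y):\ \psi\ \text{admissible}\}.
\]
For nonempty open sets $X,Y\subset M$ let $d(X,Y)$ be their distance, and let
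\[
\delta(X,Y)=\inf\{s\ge0:\ 1_X\cos(s\sqrt F)\,1_Y\ne0\}\in[0,\infty]
\]
be the time of first arrival of waves. We call continuous real coefficients
$(a_0,\rho_0)$ {\em oriented} if $\rho_0>0$, the symbol $A_0$ is positive
definite, and its largest eigenvalue is simple, with a real unit eigenvector
$e(x,\xi)$ that is continuous on the cosphere bundle.

\begin{theorem}\label{main}
{\rm(a)} For every $F$ and all nonempty open $X,Y$,
\[
\lim_{t\downarrow0}\,-4t\log\|1_Xe^{-tF}1_Y\|=\delta(X,Y)^2\ \ge\ d(X,Y)^2 .
\]
{\rm(b)} Let $(a_0,\rho_0)$ be oriented. There is $\omega>0$ such that every $F$
with real bounded measurable coefficients and
$\|a-a_0\|_\infty+\|\rho-\rho_0\|_\infty\le\omega$ satisfies
\begin{equation}\label{formula}
\lim_{t\downarrow0}\,-4t\log\|1_Xe^{-tF}1_Y\|=d(X,Y)^2
\end{equation}
for all nonempty open $X,Y$.

{\rm(c)} Formula \eqref{formula} also holds if the coefficients are smooth, real
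or complex, and $\lambda$ has constant multiplicity for $\xi\neq0$.
\end{theorem}

In part (b) the distance is that of $F$ itself, and the formula is exact. For the
Lam\'e operator it says that the first arrival time is the travel time of pressure
waves, even in media where rays are not defined.

For smooth operators there is a pointwise refinement.

\begin{theorem}\label{exp}
Let the coefficients be smooth and let all eigenvalues of $A$ have constant
multiplicity. Consider the open set of pairs $x\ne y$ that are joined by a unique
minimizing geodesic of $d$ and are not conjugate along it. Locally uniformly on
this set,
\[
U(t|x,y)\sim(4\pi t)^{-m/2}e^{-d(x,y)^2/4t}\sum_{k\ge0}t^k\phi_k(x,y).
\]
The $\phi_k$ are smooth, and the rank of $\phi_0$ is the multiplicity of
$\lambda$. In particular \eqref{var} holds there for $\|U(t|x,y)\|$.

Suppose in addition that $F=-a^{\mu\nu}\nabla_\mu\nabla_\nu+q$, with $a$ symmetric
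and parallel, and that the eigenvalues of $A$ are $\mu_i|\xi|^2$ with
$\mu_1>\mu_2>\cdots$. Then $d$ is the Riemannian distance divided by
$\sqrt{\mu_1}$, and
\begin{equation}\label{lead}
\phi_0(x,y)=\mu_1^{-m/2}\,\Delta^{1/2}(x,y)\,{\cal P}(x,y)\,\Pi(y,\eta).
\end{equation}
Here $\Delta$ is the Van Vleck--Morette determinant, ${\cal P}$ is parallel
transport along the geodesic, $\eta$ is its initial covector, and $\Pi$ is the
eigenprojection for $\mu_1$.
\end{theorem}

This establishes the dominant term of the ansatz in \cite[Section 10]{AB}, with
one correction: the initial value is $\Pi(y,\eta)$ and not its angular average.
The other terms of that ansatz are exponentially smaller than every term above.

The parts of this work relate to earlier results as follows.
\begin{itemize}
\item[i)] Theorem \ref{main}(b) is the main result. To our knowledge no lower
bound of this kind was known for coupled systems with rough coefficients. We
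show that suitable solutions of $(1+h^2F)u=0$ are, on the scale $h$, close to
{\em positive} superpositions of exponentials. The blow-up argument is in the
spirit of Avellaneda and Lin \cite{AL}.
\item[ii)] The equivalence between Gaussian upper bounds and finite propagation
speed is due to Sikora \cite{Sik}. It gives the lower limit in Theorem
\ref{main}(a). What we add is the existence of the limit.
\item[iii)] Theorem \ref{main}(c) and Theorem \ref{exp} combine Kannai's method
with standard microlocal diagonalization. They cover all the operators of
\cite{AB}.
\end{itemize}

\section{NLT operators with measurable coefficients}\label{setup}

\subsection{The quadratic form}

Fix a smooth Riemannian metric on $M$ and a smooth Hermitian vector bundle $\cV$
with a compatible connection $\nabla$. The space $L^2$ is taken with respect to
$\rho\,d{\rm vol}$, where $\rho$ is measurable and lies between two positive
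constants. The operator $F$ is defined by the form on $H^1(\cV)$
\[
\ff(u,v)=\int_M\big(\la a^{\mu\nu}\nabla_\nu u,\nabla_\mu v\ra
+\la b^\mu\nabla_\mu u,v\ra+\la u,b^\mu\nabla_\mu v\ra+\la qu,v\ra\big)
\rho\,d{\rm vol}.
\]
The coefficients are bounded and measurable, with $(a^{\mu\nu})^*=a^{\nu\mu}$ and
$q^*=q$. Strong ellipticity means G\aa rding's inequality
$\ff(u,u)\ge c\|\nabla u\|^2-C\|u\|^2$. For continuous coefficients this is
equivalent to positivity of $A(x,\xi)=a^{\mu\nu}\xi_\mu\xi_\nu$. Adding a constant
to $F$ does not affect the limits in Theorem \ref{main}, so $F\ge0$ is only a
normalization. The coefficients are {\em real} if $\cV$ and $\nabla$ are
complexifications of real objects and $a,b,q$ are real.

For a real Lipschitz function $\chi$, expanding both sides gives
\begin{equation}\label{ims}
{\rm Re}\,\ff(u,\chi^2u)=\ff(\chi u,\chi u)-\int_M\la A(d\chi)u,u\ra\rho\,d{\rm vol}.
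\end{equation}

\subsection{The leading symbol and the distance}

The function $\lambda(x,\cdot)$ is the maximum of the positive quadratic forms
$\xi\mapsto\la A(x,\xi)v,v\ra$ over unit vectors $v$. Hence $\sqrt\lambda$ is a
norm, and $\lambda$ is strongly convex in $\xi$. Where $\lambda$ has constant
multiplicity it is smooth in $\xi\neq0$. For continuous coefficients, $d$ is the
length distance of the dual norm.

Admissible functions are stable under maxima, minima and uniform limits. Therefore
$\psi=d(\cdot,Y)$ is admissible. Formula \eqref{ims} with $\chi=e^{\kappa\psi}$
gives $\|e^{\kappa\psi}e^{-tF}e^{-\kappa\psi}\|\le e^{\kappa^2t}$. Optimizing in
$\kappa$ yields the Davies--Gaffney bound, valid for measurable sets:
\begin{equation}\label{dg}
\|1_Xe^{-tF}1_Y\|\le e^{-d(X,Y)^2/4t}.
\end{equation}

\section{Examples}\label{examples}

\subsection{Oriented symbols}

Isotropic elasticity has the form
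$\int(\lambda_L|{\rm div}\,u|^2+2\mu_L|{\rm Def}\,u|^2)\,d{\rm vol}$, where
${\rm Def}\,u$ is the symmetrized covariant derivative, $\mu_L>0$ and
$\lambda_L+\mu_L>0$. Its symbol is
\[
A=\rho^{-1}\big(\mu_L|\xi|^2+(\lambda_L+\mu_L)\,\xi\otimes\xi\big).
\]
The largest eigenvalue $\rho^{-1}(\lambda_L+2\mu_L)|\xi|^2$ is simple, with
$e=\xi/|\xi|$. So all continuous moduli are oriented, and Theorem \ref{main}(b)
applies to them and to their small measurable anisotropic perturbations. Another
example is the symbol on trace-free symmetric two-tensors in
\cite[Section 4]{AB}, when its largest eigenvalue belongs to the trace-free part
of $\xi\otimes\xi$.

\subsection{Failure of the formula}

Both examples live on a large flat two-torus.

{\em Crossing eigenvalues.} Let $\sigma_1,\sigma_3$ be the real Pauli matrices and
let $0<\beta<1$. Put $F=D^2$, where
$D=-i(\sigma_3\partial_1+\sigma_1\partial_2+\beta\partial_1)$. The symbol is real,
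constant and irreducible, and $\sqrt\lambda=|\xi|+\beta|\xi_1|$. The points
$(0,0)$ and $(0,1)$ are at distance $d=1$. But $e^{\pm isD}$ is a Dirac evolution
of unit speed followed by a translation by $\beta s$ along the first axis. So no
wave arrives before time $(1-\beta^2)^{-1/2}>1$.

{\em Large jumps.} Let $F$ be the direct sum of the scalar operators
$-{\rm div}\,c_i^2\nabla$, $i=1,2$. Take $(c_1,c_2)=(2,1)$ on one half of the
torus and $(1,2)$ on the other, with straight interfaces. Then $\lambda=4|\xi|^2$
is simple everywhere. Two opposite points at Euclidean distance $1$ from an
interface have $d=1$. Applying \eqref{dg} to each summand shows that no wave
arrives before time $3/2$.

\section{The resolvent, the heat kernel and the waves}\label{waves}

Put $C_s=\cos(s\sqrt F)$ and $G_h=(1+h^2F)^{-1}$. The spectral theorem gives
\begin{equation}\label{trans}
e^{-tF}=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-s^2/4t}C_s\,ds,\qquad
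G_h=\frac1h\int_0^\infty e^{-s/h}C_s\,ds .
\end{equation}
Hence, with $\delta=\delta(X,Y)$,
\begin{equation}\label{upper}
\|1_Xe^{-tF}1_Y\|\le e^{-\delta^2/4t},\qquad \|1_XG_h1_Y\|\le e^{-\delta/h}.
\end{equation}
The next lemma is a weak form of the Ahlfors--Heins theorem (see \cite{Boas}).

\begin{lemma}\label{lap}
Let $0\ne w\in L^1(0,\infty)$, $s_0=\min{\rm supp}\,w$ and
$\hat w(z)=\int e^{-zs}w(s)\,ds$. For every $c>0$, the set of $z\in[r,2r]$ with
$|\hat w(z)|\le e^{-(s_0+c)z}$ has measure $o(r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We may assume $\|w\|_1=1$. Then $\Psi(z)=e^{s_0z}\hat w(z)$ is bounded by $1$ for
${\rm Re}\,z\ge0$. Let $E=\{x\in[1,2]:|\Psi(rx)|\le e^{-cr}\}$ and
\[
p(z)=\int_E\log\Big|\frac{z+x}{z-x}\Big|\,dx .
\]
In the closed half-plane $p$ is continuous and $0\le p\le C$, with $C$ absolute.
It is harmonic off $E$, vanishes on the imaginary axis, and satisfies
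$p(z)\ge|E|z$ for $0<z<1$. The maximum principle gives
$\log|\Psi(rz)|\le-crp(z)/C$. Thus $\log|\Psi(z)|\le-c|E|z/C$ for $0<z<r$.

Suppose $|E|$ stays away from zero along a sequence $r\to\infty$. Then for some
$c'>0$ the function $e^{c'z}\Psi(z)$ is bounded on the positive axis. By
Phragm\'en--Lindel\"of it is bounded in the half-plane. By Paley--Wiener, $w$
vanishes on $(0,s_0+c')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
By \eqref{upper} we need only the lower bound, and we may assume
$\delta<\infty$. Suppose that $\|1_Xe^{-t_jF}1_Y\|\le e^{-\beta/4t_j}$, where
$t_j\to0$ and $\beta>\delta^2$. Choose unit vectors $u\in L^2(Y)$ and
$v\in L^2(X)$, with $v$ compactly supported in $X$, such that
$w(s)=\la C_su,v\ra$ does not vanish identically on $[0,\sqrt\beta)$. Let $r>0$ be
at most the distance from ${\rm supp}\,v$ to $M\setminus X$, and put
$\theta=r^2/\beta$.

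For $t_j<t\le(1+\theta)t_j$, write
$e^{-tF}=e^{-(t-t_j)F}(1_X+1_{M\setminus X})e^{-t_jF}$ and use \eqref{dg}:
\[
|\la e^{-tF}u,v\ra|\le e^{-\beta/4t_j}+e^{-r^2/4\theta t_j}\le2e^{-\beta/4t}.
\]
By \eqref{trans}, the left side is $(\pi t)^{-1/2}$ times the modulus of the
Laplace transform of $e^{-\sigma}w(\sqrt\sigma)/(2\sqrt\sigma)$ at $z=1/4t-1$. The
support of this function begins below $\beta$. The bound holds on intervals of
fixed relative length, which contradicts Lemma \ref{lap}. Finally,
$\delta\ge d$ now follows from \eqref{dg}.
\end{proof}

Fix a countable base ${\cal B}$ of the topology of $M$.

\begin{lemma}\label{seq}
There is a sequence $h_j\to0$ such that
$-h_j\log\|1_XG_{h_j}1_Y\|\to\delta(X,Y)$ for all $X,Y\in{\cal B}$.
\end{lemma}

\begin{proof}
Enumerate the pairs with $\delta<\infty$. For each of the first $j$ pairs choose
unit vectors $u\in L^2(Y)$, $v\in L^2(X)$ such that the support of
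$e^{-s}\la C_su,v\ra$ begins below $\delta+1/j$. Apply Lemma \ref{lap} to these
$j$ functions with $c=1/j$. Take $z=1/h_j-1\ge j$ outside all the exceptional
sets, and use \eqref{trans} and \eqref{upper}.
\end{proof}

\begin{lemma}\label{bern}
Let $\psi$ be real and Lipschitz. Suppose that
$1_{\{\psi>\alpha+s\}}C_s1_{\{\psi<\alpha\}}=0$ for all $\alpha\in\RR$ and $s>0$.
Then $\psi$ is admissible.
\end{lemma}

\begin{proof}
For $u\in H^1$ let $B(\kappa)=\la C_se^{i\kappa\psi}u,e^{i\kappa\psi}u\ra$. This is
real and bounded by $\|u\|^2$ for real $\kappa$, and it extends to an entire
function. Split both copies of $u$ according to the sets
$\{k\epsilon\le\psi<(k+1)\epsilon\}$. By the hypothesis and self-adjointness, the
terms with $(|k-l|-1)\epsilon>s$ vanish. So $B$ has exponential type at most
$s+2\epsilon$, for every $\epsilon>0$. Bernstein's inequality \cite{Boas} gives
$|B''|\le s^2\|u\|^2$, and hence $2B(0)-B(1)-B(-1)\le s^2\|u\|^2$.

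For $v\in H^1$ we have $2(\|v\|^2-\la C_sv,v\ra)/s^2\to\ff(v,v)$ as $s\to0$.
Therefore
\begin{align*}
2\int\la A(d\psi)u,u\ra\rho\,d{\rm vol}
&=\ff(e^{i\psi}u,e^{i\psi}u)+\ff(e^{-i\psi}u,e^{-i\psi}u)-2\ff(u,u)\\
&\le2\|u\|^2 .
\end{align*}
As $u$ is arbitrary, $A(d\psi)\le1$ almost everywhere.
\end{proof}

\section{Gaussian integrals and a Liouville theorem}\label{const}

Let $(a_0,\rho_0)$ be oriented. In this section we freeze its symbol at a point
$x$ and work on $T_xM\cong\RR^m$ with real vector functions. We drop $x$ and the
subscript $0$ from $A$ and $\lambda$. Since $M$ is compact and $A,e$ are
continuous, all constants and limits below are uniform in $x$.

Write $|\xi|=\sqrt{\lambda(\xi)}$, let $|z|$ be the dual norm, and let $B_r$ be its
balls. Extend $e$ to be positively homogeneous of degree zero. Put
\[
\Sigma=\{|\xi|=1\},\qquad\cK=\{1/8\le|\xi|\le8\}.
\]
The Legendre transform of $\lambda$ is $|v|^2/4$. Its gradient $\xi(v)$ is the
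inverse of $\nabla\lambda$. It is Lipschitz, and $|\xi(v)|=|v|/2$.

\subsection{The frozen heat kernel}

Let $K_s$ be the convolution kernel of $e^{sA(\partial)}$, and let
$\gamma=(2\pi)^{-m/2}(\det\lambda'')^{-1/2}$.

\begin{lemma}\label{kernel}
With $\xi=\xi(w/s)$,
\[
K_s(z-w)=s^{-m/2}e^{\xi\cdot z-|w|^2/4s}E_s(z,w),\qquad\|E_s\|\le C .
\]
As $s\to\infty$, $E_s(z,w)=\gamma(\xi)\,e(\xi)\otimes e(\xi)+o(1)$, uniformly for
bounded $z$ and $\xi\in\cK$.
\end{lemma}

\begin{proof}
Shift the contour in the Fourier integral. Since
$\xi\cdot w-s\lambda(\xi)=|w|^2/4s$,
\[
E_s=s^{m/2}(2\pi)^{-m}\int e^{ik\cdot(z-w)}e^{s(A(\xi+ik)-\lambda(\xi))}\,dk .
\]
The Hermitian part of $A(\xi+ik)$ is $A(\xi)-A(k)\le\lambda(\xi)-c|k|^2$. So the
integrand is bounded by $e^{-cs|k|^2}$. For $\xi\in\cK$ and small $k$, the
eigenvalue near $\lambda(\xi)$ is
\[
\lambda(\xi)+ik\cdot w/s-\tfrac12\lambda''(k,k)+O(|k|^3),
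\]
and the others have real parts smaller by a fixed amount. Substitute
$k\to k/\sqrt s$ and use dominated convergence.
\end{proof}

\subsection{Positive points}

Choose a real vector function $f\in C_c^\infty(B_{1/2})$ with
\[
T(\xi):=\int\la f(z),e(\xi)\ra e^{\xi\cdot z}dz\ge1\qquad(\xi\in\cK).
\]
One can take $f=p(-\partial)\chi$, where $\chi\ge0$ is a suitable bump function and
$p$ is a polynomial approximating $e$ on $\cK$. A partition of unity makes $f$
continuous in $x$. Define
\[
N(u,w)=\|u(w+\cdot)\|_{L^2(B_1)},\qquad \ell(u,w)=\int\la f(z),u(w+z)\ra\,dz .
\]
For a finite measure $\mu\ge0$ on $\Sigma$, of mass $|\mu|$, put
\[
v_\mu(z)=\int e^{\xi\cdot z}e(\xi)\,d\mu(\xi),\qquad
\varphi_\mu(z)=\int e^{\xi\cdot z}d\mu(\xi).
\]
Then $A(\partial)v_\mu=v_\mu$ and
$\varphi_\mu(z)\le\ell(v_\mu,z)\le C\varphi_\mu(z)$.

Let $R\ge2$ and $0<\varepsilon\le\min\{1,e^{-R}/(2\|f\|_2)\}$. We say that $w$ is a
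{\em positive point} of $u$ if, for some $\mu\ne0$,
\begin{equation}\label{pos}
\|u(w+\cdot)-v_\mu\|_{L^2(B_{R+1})}\le\varepsilon|\mu| .
\end{equation}
At such a point, with $C_1$ independent of $R$ and $\varepsilon$,
\begin{equation}\label{cons}
N(u,w)\le C_1|\mu|,\qquad
\ell(u,w+z)\ge\tfrac12\varphi_\mu(z)\ge\tfrac12e^{-|z|}|\mu|\quad(|z|\le R).
\end{equation}
In particular $|\mu|\le2\ell(u,w)$. By weak compactness of measures, positivity of
$w$ therefore passes to $L^2_{\rm loc}$ limits $u$ with $N(u,w)>0$.

\begin{lemma}[Liouville theorem]\label{liou}
If $R$ is large enough and $\varepsilon$ is then small enough, the following holds.
Let $u$ be a real solution of $A(\partial)u=u$ on $\RR^m$ with
$N(u,z)\le e^{2|z|}$. Suppose that every $w$ with $N(u,w)>2$ is positive. Then
$u=v_\mu$ for some $\mu\ge0$.
\end{lemma}

\begin{proof}
Interior estimates give $|u(w)|\le CN(u,w)$, and exponential bounds for the
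derivatives. Hence $u=e^{-s}K_s*u$ for every $s>0$. Put
\[
k_s(w)=s^{-m/2}e^{-s-|w|^2/4s},\qquad W(w)=k_s(w)N(u,w),\qquad I_s=\int W\,dw .
\]
Below, $\xi$ stands for $\xi(w/s)$. Let $S$ be the shell $s/4\le|w|\le16s$, which is
the set where $\xi\in\cK$. By the growth assumption, the complement of $S$
contributes $o(1)$ to $I_s$ and to $e^{-s}K_s*u$ as $s\to\infty$. So do the points
with $N(u,w)\le2$. Lemma \ref{kernel} gives, locally uniformly in $z$,
\begin{equation}\label{rep}
u(z)=\int_Se^{\xi\cdot z}e(\xi)\,\gamma(\xi)\la u(w),e(\xi)\ra k_s(w)\,dw+o(I_s+1).
\end{equation}

{\em Step 1: misaligned points have little weight.} Let ${\cal N}$ be the set of
$w\in S$ with
\[
N(u,w)>2,\qquad\la u(w),e(\xi)\ra<N(u,w)/(4C_1).
\]
Take $w\in{\cal N}$ and $\mu$ as in \eqref{pos}. The function $u(w+\cdot)-v_\mu$
solves the equation, so $|u(w)-v_\mu(0)|\le|\mu|/12$ if $\varepsilon$ is small.
With \eqref{cons} this gives
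\[
\int\la e(\xi'),e(\xi)\ra\,d\mu(\xi')<|\mu|/3 .
\]
Thus the set where $\la e(\xi'),e(\xi)\ra<1/2$ has $\mu$-measure at least
$|\mu|/9$. On that set $|\xi'-\xi|\ge\varrho$, where $\varrho>0$ depends only on
the modulus of continuity of $e$ on $\cK$. Define
\[
\Lambda(R)=\inf_{|\zeta|\ge\varrho}\frac1{|B_R|}\int_{B_R}e^{\zeta\cdot z}dz ,
\]
which tends to infinity with $R$.

For $z\in B_R$ we have $|w+z|^2/4s\le|w|^2/4s+\xi\cdot z+CR^2/s$. Also
$N(u,w+z)\ge c\,\varphi_\mu(z)$ by \eqref{cons}. For large $s$ it follows that
\[
\frac1{|B_R|}\int_{B_R}W(w+z)\,dz\ge c\,\Lambda(R)\,W(w)\qquad(w\in{\cal N}),
\]
with $c$ independent of $R$. Integrating over ${\cal N}$ gives
$\int_{\cal N}W\le I_s/(c\Lambda(R))$.

{\em Step 2: a signed representation.} Pair \eqref{rep} with $f$. As $\gamma T$ lies
between positive constants on $\cK$,
\[
\ell(u,0)\ge c\Big(I_s-\int_{\cal N}W\Big)-C\int_{\cal N}W-o(I_s+1),
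\]
again with constants independent of $R$. For large $R$, Step 1 shows that $I_s$
stays bounded. The measures on $\cK$ defined by \eqref{rep} then have bounded total
variation. A weak limit gives
\[
u(z)=\int_\cK e^{\xi\cdot z}e(\xi)\,d\nu(\xi)
\]
with a real signed measure $\nu$. The equation and the injectivity of the Laplace
transform give $(\lambda-1)\nu=0$. So $\nu$ is carried by $\Sigma$.

{\em Step 3: the sign.} Let $\nu=\nu_+-\nu_-$ be the Jordan decomposition. At
positive points $\ell(u,w)>0$, and at all other points $|\ell(u,w)|\le2\|f\|_2$.
Hence $\varphi_{\nu_-}\le C\varphi_{\nu_+}+C$ on $\RR^m$. Let $\chi\ge0$ be
continuous with compact support in $\RR^m\setminus0$. By Laplace's method,
uniformly for $\xi'\in\Sigma$,
\[
\int e^{\xi'\cdot w}\gamma(\xi)\chi(\xi)k_s(w)\,dw\to\chi(\xi'),
\]
whereas $\int k_s\,dw\to0$. Integrating the inequality against $\gamma\chi k_s$
gives $\nu_-\le C\nu_+$. These measures are mutually singular, so $\nu_-=0$.
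\end{proof}

\subsection{A source with a positive far field}

Let $u_0\in L^2(\RR^m)$ be the solution of $(1-A(\partial))u_0=f(-\,\cdot)$.

\begin{lemma}\label{source}
Given $R$ and $\varepsilon$, there is $R_1$ such that for all $|w|\ge R_1$ the
function $u_0$ satisfies \eqref{pos} with $\varepsilon/2$ in place of
$\varepsilon$, and $N(u_0,w)\ge e^{-3|w|/2}$.
\end{lemma}

\begin{proof}
We have
\[
u_0(z-w)=\int_0^\infty e^{-s}\int K_s(z+z'-w)f(z')\,dz'\,ds .
\]
Note that $s+|w|^2/4s=|w|+(s-|w|/2)^2/s$. By Lemma \ref{kernel}, for each
$\theta>0$ the range $|s-|w|/2|>\theta|w|$ contributes $O(e^{-(1+c)|w|})$ with
$c=c(\theta)>0$. In the remaining range the integrand in $s$ is
$k_s(w)e^{\xi\cdot z}(\gamma(\xi)T(\xi)e(\xi)+o(1))$. Consequently, as
$|w|\to\infty$ and locally uniformly in $z$,
\[
u_0(z-w)=c(w)\big(e^{\xi_0\cdot z}e(\xi_0)+o(1)\big),\qquad
\xi_0=\xi(2w/|w|)\in\Sigma .
\]
Here $c(w)>0$ and $\log c(w)=-|w|+O(\log|w|)$. Take $\mu$ to be a point mass.
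\end{proof}

\section{Positivity of the resolvent}\label{positivity}

We return to $M$. Let $d_0$ be the length distance of $a_0$. For a real section
$u$, define $u_{h,x}(z)$ on $T_xM$ as the parallel transport of $u(\exp_xhz)$ to
$x$. Put $N_h(u,x)=N(u_{h,x},0)$ and $\ell_h(u,x)=\ell(u_{h,x},0)$. Call $x$
{\em positive} for $u$ if $0$ is a positive point of $u_{h,x}$.

As $h\to0$, the changes between these rescaled charts at points a distance $O(h)$
apart converge to translations, and $d_0/h$ converges to the frozen norm. So
\eqref{cons} yields a Harnack inequality. There is $c_1>0$, independent of $R$,
such that for small $h$, positive $x$ and $d_0(x,x')\le(R-1)h$,
\begin{equation}\label{harn}
\ell_h(u,x)\ge c_1N_h(u,x),\qquad N_h(u,x')\ge c_1e^{-R}N_h(u,x).
\end{equation}
Now fix $R$ and $\varepsilon$ so that Lemma \ref{liou} applies and
\begin{equation}\label{Rlarge}
c_1e^{-R}>e^{-2(R-1)} .
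\end{equation}
Then fix $R_1$ as in Lemma \ref{source}.

For $y\in M$, let $f^y$ be the section supported near $y$ with
$(f^y)_{h,y}(z)=f(-z)$. Put $u^y=G_hf^y$. The {\em core} is the set
$\{x:d_0(x,y)<R_1h\}$.

\begin{proposition}\label{prop}
There are $\omega,c_0>0$, depending only on the fixed data, with the following
property. Let $F\ge0$ have real coefficients, and suppose that
\[
\|a-a_0\|_\infty+\|\rho-\rho_0\|_\infty\le\omega,\qquad
h(1+\|b\|_\infty+\|q\|_\infty)\le\omega .
\]
Let $y,y'\in M$, and let $g$ be a real section supported in $\exp_{y'}(hB_1)$ with
$N_h(g,y')\le\omega N_h(u^y,y')$. Then every point outside the core is positive
for $u=u^y+G_hg$. Moreover $N_h(u,x)\ge c_0$ if $R_1h\le d_0(x,y)\le(R_1+1)h$.
\end{proposition}

\begin{proof}
Take $c_0=\frac12e^{-3(R_1+1)/2}$. Suppose the assertion fails along a sequence of
data with $\omega\to0$. We omit the index and pass to subsequences freely. In
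particular, all sequences of points converge in $M$.

{\em Compactness.} Since $\|G_h\|\le1$, we have $N_h(u^y,\cdot)\le C$ and
$N_h(G_hg,\cdot)\le CN_h(g,y')$. Hence
\begin{equation}\label{small}
N_h(u,\cdot)\le C,\qquad N_h(g,y')\le C\omega N_h(u,y') .
\end{equation}
G\aa rding's inequality for $a_0$ gives, along the sequence,
\[
h^2\ff(v,v)+\|v\|^2\ge c\,(h^2\|\nabla v\|^2+\|v\|^2).
\]
With \eqref{ims} this is a Caccioppoli inequality. Rescaled solutions that are
bounded in $L^2_{\rm loc}$, and whose sources are bounded there, are thus bounded in
$H^1_{\rm loc}$. The rescaled coefficients converge locally uniformly. So a
subsequence converges in $L^2_{\rm loc}$ to a solution of the frozen equation.

{\em Near the source.} The limit of $u_{h,y}$ lies in $L^2(\RR^m)$ and solves the
equation for $u_0$, so it equals $u_0$. By Lemma \ref{source}, the bound
$N_h(u,x)\ge c_0$ eventually holds. Call a point {\em bad} if it is outside the
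core and not positive. Bad points must then exist. By the same lemma, their
distance from $y$ divided by $h$ tends to infinity.

{\em Choice of a bad point.} Define the envelope
\[
\Phi(x)=\max_{x'\in M}N_h(u,x')\,e^{-2d_0(x,x')/h}>0 .
\]
Choose a bad point $x$ at which $\Phi$ is at least half of its supremum over the bad
points. Then
\begin{equation}\label{high}
\text{every $x'$ outside the core with $N_h(u,x')>2\Phi(x)$ is positive.}
\end{equation}
The functions $u_{h,x}/\Phi(x)$ converge in $L^2_{\rm loc}$ to some $v$ with
$N(v,z)\le e^{2|z|}$. The source $f^y$ moves off to infinity. The source $g$ either
does the same or, after division by $\Phi(x)$, tends to zero by \eqref{small}. So
$A(\partial)v=v$ on $\RR^m$. By \eqref{high}, every $w$ with $N(v,w)>2$ is a
positive point of $v$. Lemma \ref{liou} gives $v=v_\mu$ with $\mu\ge0$.

If $\mu\ne0$, then $x$ is eventually positive, which is a contradiction. It remains
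to show that $v\ne0$.

{\em The limit is nonzero.} Let $x'$ realize the maximum defining $\Phi(x)$. If
$d_0(x,x')/h$ is bounded along a subsequence, then $v\ne0$. Suppose instead that it
tends to infinity. For fixed $r$, let $x''$ be the point at distance $rh$ from $x'$
on a minimizing path from $x'$ to $x$. Maximality gives
\begin{equation}\label{drop}
N_h(u,x'')\le e^{-2r}N_h(u,x').
\end{equation}
If $x'$ is outside the core, it is eventually positive by \eqref{high}. Then
\eqref{drop} with $r=R-1$ contradicts \eqref{harn} and \eqref{Rlarge}. If $x'$ is
in the core, take $r\ge2R_1$ and pass to the limit $u_0$. Lemma \ref{source} and
\eqref{drop} give $e^{-3(r+R_1)/2}\le Ce^{-2r}$, which is false for large $r$.
\end{proof}

The proposition implies a comparison principle. Let $x,y'$ lie outside the core,
and let $g$ be any section supported in $\exp_{y'}(hB_1)$. Then
\begin{equation}\label{comp}
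N_h(G_hg,x)\le C\,N_h(g,y')\,\frac{N_h(u^y,x)}{N_h(u^y,y')} .
\end{equation}
Indeed, by linearity we may take $g$ real with $N_h(g,y')=\omega N_h(u^y,y')$. Then
$x$ is positive for both $u^\pm=u^y\pm G_hg$. By \eqref{harn},
\[
2\ell_h(u^y,x)\ge c_1\big(N_h(u^+,x)+N_h(u^-,x)\big)\ge2c_1N_h(G_hg,x),
\]
and the left side is at most $CN_h(u^y,x)$.

\section{Off-diagonal asymptotics for rough coefficients}

We prove Theorem \ref{main}(b), with $\omega$ as in Proposition \ref{prop}. Fix $F$
and $y$. For small $h$ define
\[
\psi_h(x)=-h\log N_h(u^y,x)
\]
outside the core, and $\psi_h=0$ in the core. Apply Proposition \ref{prop} with
$g=0$, and cut a minimizing path into steps of length at most $h$. On steps with
both ends outside the core use \eqref{harn}. On steps with one end in the core use
$c_0\le N_h\le C$ at the other end. This gives
\[
|\psi_h(x)-\psi_h(x')|\le C\big(d_0(x,x')+h\big).
\]
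Along a subsequence of the sequence in Lemma \ref{seq}, the $\psi_h$ therefore
converge uniformly to a Lipschitz function $\psi$ with $\psi(y)=0$.

We claim that $\psi$ is admissible. Let $X,Y\in{\cal B}$ have closures that do not
contain $y$. Cover each by $O(h^{-m})$ sets $\exp_x(hB_1)$ centred in it, and sum
\eqref{comp}:
\[
\|1_XG_h1_Y\|\le Ch^{-2m}\exp\Big(-\frac{\inf_X\psi-\sup_Y\psi+o(1)}h\Big).
\]
Lemma \ref{seq} gives $\delta(X,Y)\ge\inf_X\psi-\sup_Y\psi$. The open sets
$\{\psi>\alpha+s\}\setminus\{y\}$ and $\{\psi<\alpha\}\setminus\{y\}$ are unions of
members of ${\cal B}$ whose closures they contain. For any two such members
$\delta>s$. So Lemma \ref{bern} applies, and $\psi$ is admissible. In particular
$\psi(x)\le d(x,y)$.

Finally let $X,Y$ be any open sets with $x\in X$, $y\in Y$ and $x\ne y$. For small
$h$, \eqref{upper} gives
\[
N_h(u^y,x)\le C\|1_XG_h1_Y\|\le Ce^{-\delta(X,Y)/h}.
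\]
Hence $\delta(X,Y)\le\psi(x)\le d(x,y)$. Taking the infimum over $x$ and $y$ gives
$\delta(X,Y)\le d(X,Y)$. Together with part (a), this proves \eqref{formula}.
\qed

\section{The semi-classical expansion for smooth coefficients}

Now let the coefficients be smooth. We may replace $F$ by $F+1$. This multiplies
the heat kernel by $e^{-t}$, and by Theorem \ref{main}(a) it does not change
$\delta$. We use three standard facts, and write $\equiv$ for equality modulo
smooth kernels.
\begin{itemize}
\item[i)] $\sqrt F$ is a classical pseudodifferential operator with principal symbol
$\sqrt A$ \cite{See}.
\item[ii)] An eigenvalue $\lambda_i$ of constant multiplicity has an associated
classical self-adjoint operator $P_i$ of order zero. Its principal symbol is the
eigenprojection, and $P_i^2\equiv P_i$, $[\sqrt F,P_i]\equiv0$. If all
multiplicities are constant, then $\sum P_i\equiv1$ \cite{Tay,BG}.
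\item[iii)] Let $Q$ be classical and self-adjoint of order one, with positive scalar
principal symbol. Then the kernel of $e^{-isQ}$ is a classical Lagrangian
distribution of order $-1/4$ on $\RR\times M\times M$, associated with the Hamilton
flow. Its principal symbol is invertible, and is the identity at $s=0$ \cite{DG}.
\end{itemize}
Choose a self-adjoint $L_i$ with scalar principal symbol $\sqrt{\lambda_i}$, and
put
\[
Q_i=P_i\sqrt FP_i+(1-P_i)L_i(1-P_i).
\]
Then $Q_i$ is as in iii). Duhamel's formula gives
$e^{\pm is\sqrt F}P_i\equiv e^{\pm isQ_i}P_i$. Let $\lambda_1=\lambda$.

\subsection{Proof of Theorem \ref{main}(c)}

Take distinct $x\in X$ and $y\in Y$. A minimizing geodesic from $y$ to $x$ lifts to
an orbit $\Theta_s(y,\eta)$ of the Hamilton flow of $\sqrt\lambda$. Choose
$s\le d(x,y)$ so that $\Theta_s(y,\eta)$ lies over $X$ and differs from
$\Theta_{-s}(y,\eta)$. Choose a distribution $u$ compactly supported in $Y$, whose
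wave front set is the ray through $(y,\eta)$, with $u-P_1u$ smooth. Modulo smooth
sections,
\[
C_su=\tfrac12(e^{-isQ_1}+e^{isQ_1})u .
\]
This is singular at $\Theta_s(y,\eta)$. Approximating $u$ by smooth sections
supported in $Y$, we see that $1_XC_s1_Y\ne0$. So $\delta(X,Y)\le d(x,y)$, and part
(a) finishes the proof. \qed

\subsection{Proof of Theorem \ref{exp}}

The rays of $\sqrt{\lambda_i}$ with $i\ge2$ have Finsler speed strictly less than
one. To see this, let $v$ be a unit eigenvector for $\lambda_i(\xi)$. Let $a_v$ be
the symmetric bilinear form with $a_v(\eta,\eta)=\la A(\eta)v,v\ra$. For
$\eta\neq0$,
\[
\eta\cdot\nabla_\xi\sqrt{\lambda_i}=\frac{a_v(\xi,\eta)}{\sqrt{a_v(\xi,\xi)}}
\le\sqrt{a_v(\eta,\eta)}\le\sqrt{\lambda(\eta)} .
\]
Equality in the first inequality forces $\eta$ to be parallel to $\xi$, and then the
second is strict. By compactness the speed is bounded by a constant less than one.

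Fix a pair as in the theorem, at distance $r$, and a small $\epsilon>0$. Restrict
$(x,y)$ to a small neighbourhood of the pair, on which $d$ is smooth and
$|d-r|<\epsilon/2$. For $0\le s<r+2\epsilon$, the kernels of $C_sP_i$ with $i\ge2$
are smooth there. The only rays of $\sqrt\lambda$ that contribute are the minimizing
ones. So $C_s(x,y)$ is classical conormal to the hypersurface $s=d(x,y)$, with an
amplitude of order $(m-1)/2$.

By Theorem \ref{main}(a) the kernel vanishes for $s<d(x,y)$. A classical conormal
distribution supported on one side of its hypersurface has a one-sided expansion
\cite[Section 18.2]{Hor}. Hence
\[
C_s(x,y)\sim\sum_{k\ge0}c_k(x,y)\,\chi_+^{k-(m+1)/2}\big(s-d(x,y)\big),\qquad
\chi_+^\alpha(s)=\frac{s_+^\alpha}{\Gamma(\alpha+1)} .
\]
The remainders vanish for $s<d$ and become arbitrarily smooth. The coefficient $c_0$
is a nonzero scalar multiple of the principal symbol of $e^{-isQ_1}P_1$, so it has
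the stated rank.

Insert this in \eqref{trans}, with a cutoff in $s$ equal to one for
$s\le r+\epsilon$ and to zero for $s\ge r+2\epsilon$. The discarded part is a
rapidly decreasing function of $\sqrt F$. Its kernel is
$O(e^{-(r+3\epsilon/4)^2/4t})$ in every $C^k$ norm. For the other part, expand
\[
e^{-s^2/4t}=e^{-d^2/4t}\,e^{-d(s-d)/2t}\,e^{-(s-d)^2/4t}
\]
in powers of $(s-d)^2/t$, and use
$\int e^{-\kappa s}\chi_+^\alpha(s)\,ds=\kappa^{-\alpha-1}$. This gives the
expansion, which may be differentiated term by term.

It remains to prove \eqref{lead}. Put $S=d^2/4t$ and $\phi=t^{-m/2}\phi_0$, and
evaluate symbols at $\xi=dS$. The two leading orders of the heat equation give
$\Pi\phi=\phi$ and
\[
\Pi\big(\partial_t\phi+\partial^\nu\!A\,\nabla_\nu\phi+a^{\mu\nu}S_{;\mu\nu}\phi\big)=0,
\qquad\partial^\nu=\partial/\partial\xi_\nu .
\]
Since $a$ is parallel,
$\nabla_\nu\phi=\Pi\nabla_\nu\phi+S_{;\mu\nu}(\partial^\mu\Pi)\phi$. Differentiate
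$(A-\lambda)\Pi=0$ once and twice in $\xi$, and use $\Pi(\partial^\mu\Pi)\Pi=0$:
\[
\Pi(\partial^\nu\!A)\Pi=2\mu_1\xi^\nu\Pi,\qquad
S_{;\mu\nu}\,\Pi\big(a^{\mu\nu}+\partial^\nu\!A\,\partial^\mu\Pi\big)\Pi
=\mu_1S_{;\nu}{}^{\nu}\,\Pi .
\]
The projection $\Pi$ is parallel along the geodesic. So the transport equation
becomes
\[
\partial_t\phi+2\mu_1S^{;\nu}\nabla_\nu\phi+\mu_1S_{;\nu}{}^{\nu}\phi=0 .
\]
This is the transport equation of the scalar operator $-\mu_1\nabla^\nu\nabla_\nu$,
whose leading coefficient is $\mu_1^{-m/2}\Delta^{1/2}$. Thus
$\mu_1^{m/2}\Delta^{-1/2}\phi_0$ is parallel along the geodesic.

The factor that converts the principal symbol in iii) into $\phi_0$ depends only on
$\lambda$. It is therefore the same as for the scalar operator. As $s\to0$, the
ratio of the two principal symbols tends to $\Pi(y,\eta)$. This proves
\eqref{lead}. \qed

\section{Concluding remarks}

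For every self-adjoint strongly elliptic system, the heat semigroup has a Gaussian
rate between open sets, given by the first arrival time of waves. We have identified
this rate with the distance of the fastest mode in two settings. One is smooth
coefficients with a largest eigenvalue of constant multiplicity. The other is real
measurable coefficients near an oriented symbol. In the second setting, Proposition
\ref{prop} and the comparison principle \eqref{comp} take the place of the maximum
principle.

Section \ref{examples} shows that some restriction is needed both on crossings and
on jumps. Our argument for rough coefficients also uses, in an essential way, that
the largest eigenvalue is simple and has a real oriented eigenvector. We do not know
whether \eqref{formula} holds for all continuous Hermitian symbols whose largest
eigenvalue has constant multiplicity. Nor do we know whether it holds for isotropic
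elasticity with arbitrary measurable moduli.

\end{document}
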